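\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ar}{{\mathcal A}}
\newcommand{\En}{{\mathcal E}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fz}{{\mathfrak z}}
\DeclareMathOperator{\Len}{Len}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[Approximating homogeneous spaces by graphs]{Approximating symmetric spaces and two-step nilpotent groups by graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a metric space approximable if its distances agree, up to a bounded additive error, with those of a graph whose degrees are bounded and whose edge lengths lie between two positive constants. Burago and Ivanov asked which complete manifolds are approximable, and showed that the Euclidean plane and Gromov hyperbolic spaces of bounded geometry are.

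We answer their question for two classes of homogeneous spaces. Every simply connected Riemannian symmetric space, of any rank, is approximable. So is every simply connected two-step nilpotent Lie group with a left-invariant Riemannian or sub-Riemannian metric, and in particular the Heisenberg group. Both results are obtained by lifting a graph in $\R^k$ which reproduces not only the lengths of curves, but also the signed areas that they sweep out.
\end{abstract}

\maketitle

\section{Introduction}

A common way to compute geodesics in a continuous space is to replace the space by a graph and look for shortest paths. If the mesh is refined and the degrees are allowed to grow, any accuracy can be reached. Much less is clear when the mesh and the degrees stay bounded. Only finitely many directions are then available at each vertex, and the error made at each step tends to accumulate along a long geodesic.

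For the Euclidean plane, graphs whose error is sublinear in the distance have been known for some time; see \cite{PPS}, \cite{RS}, and the recent work \cite{squishy} on weighted grids. A version in which only distances from prescribed sources matter is studied in \cite{Benjamini}. Burago and Ivanov \cite{BI} asked for the strongest conclusion, a \emph{bounded} error for all pairs of points, and posed the following problem:
\begin{quote}
What complete (Riemannian or even Finsler) manifolds are approximable by uniform graphs?
\end{quote}
They proved that $\R^2$ is approximable, and that so is every Gromov hyperbolic geodesic space of bounded geometry. The case of $\R^3$ was left open there.

The symmetric spaces are a natural test for this problem, since they include both kinds of example. The second theorem of \cite{BI} covers the noncompact spaces of rank one. A space of higher rank, such as ${\mathbb H}^2\times{\mathbb H}^2$ or $SL_n(\R)/SO(n)$ with $n\geq 3$, is covered by neither theorem. It contains a continuum of overlapping flats, and a single graph of bounded degree has to be accurate in all of them. Nilpotent groups present a different obstacle. Their geodesics project to curved arcs, and the endpoint of a path depends on the area enclosed by its projection.

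Bounded additive error has also been studied for pairs of metrics invariant under a group: see \cite{Burago} for abelian groups, \cite{AM} for reductive groups, and \cite{Krat}, \cite{BL}, \cite{LNNR} for nilpotent groups. Those results compare metrics already known to be asymptotic to each other. They do not produce graphs, and in the plane a periodic graph always has linear error \cite{BI}.

Here we settle the problem for both classes. Theorem \ref{symthm} states that all simply connected symmetric spaces are approximable, and Theorem \ref{nilthm} states the same for all simply connected two-step nilpotent groups.

Up to a compact factor, each of these spaces fibers over a Euclidean space $\R^k$. We construct a graph in $\R^k$ (Theorem \ref{basethm}) and lift it, allowing each edge a bounded displacement along the fiber at no charge. This freedom makes it easy to follow a geodesic. The work lies in showing that it does not create shortcuts.

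In a symmetric space, a direct estimate with triangular matrices bounds the gain along a path of length $w$ by $O(\log w)$. The logarithm counts the times at which a matrix coefficient may change weight space, and we show that the strict convexity of the Euclidean norm pays for it. In a two-step group, an error of order $w$ in area changes distances by $O(1)$. We therefore need a graph in $\R^k$ with length error $O(1)$ and area error $O(w)$ at the same time. Standard discrepancy estimates lose a logarithm here as well, and we remove it with a reflection symmetry which holds approximately at every dyadic scale.

Several ingredients come from earlier work. The use of edge lengths governed by a folded, evenly distributed sequence, and the pasting of finitely many graphs by long edges, are due to \cite{BI}. Our sequence is a Gray code variant of that of van der Corput \cite{vdC}, and reflection as a means of lowering discrepancy goes back to Davenport \cite{Davenport}. The estimate on vertical perturbations in two-step groups is due to Le Donne, Nalon, Nicolussi Golo and Ryoo \cite{LNNR}; we include a short proof. The way we break up a geodesic of a symmetric space is a coarse analogue of the folding of geodesics in buildings \cite{KM}.

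Section \ref{results} contains the definitions and statements. The graph in $\R^k$ is built in Section \ref{baseproof} and lifted in Section \ref{liftproof}. Two auxiliary facts are proved in Section \ref{appendix}.

\section{Setting and Results}\label{results}

Graphs are undirected and connected, and may have loops and parallel edges. A graph with edge lengths is \emph{uniform} if its degrees are bounded and its edge lengths lie in a compact subinterval of $(0,\infty)$. We write $d_\Gamma$ for the path distance between vertices of $\Gamma$.

A metric space $(M,d)$ is \emph{approximable} if there are a uniform graph $\Gamma$, a map $\iota$ from its vertices to $M$, and a constant $C$, such that every point of $M$ is within $C$ of the image of $\iota$, and
\[
|d_\Gamma(u,v)-d(\iota u,\iota v)|\leq C\qquad\text{for all vertices }u,v.
\]
Equivalently, $M$ is at finite Gromov--Hausdorff distance from a uniform graph, which is the definition in \cite{BI}.

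The letter $C$ denotes constants which depend only on the space under discussion and may change from line to line.

\subsection{Symmetric spaces and nilpotent groups}

\begin{theorem}\label{symthm}
Every simply connected Riemannian symmetric space is approximable.
\end{theorem}

A left-invariant sub-Riemannian metric on a Lie group is given by an inner product on a subspace which generates the Lie algebra. When the subspace is the whole algebra, the metric is Riemannian.

\begin{theorem}\label{nilthm}
Every simply connected nilpotent Lie group of step at most two, with any left-invariant Riemannian or sub-Riemannian metric, is approximable.
\end{theorem}

\subsection{A graph which reproduces lengths and areas}

The \emph{area} of a curve $y$ in $\R^k$ is the skew matrix
\[
\Ar_{ij}(y)=\frac12\int (y_iy_j'-y_jy_i')\,dt .
\]
It does not depend on the parametrization, is additive under concatenation, and changes sign under reversal. If $x$ and $y$ have the same parameter interval and the same endpoints, and $D=x-y$, then integration by parts gives
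\begin{equation}\label{areaid}
\Ar_{ij}(x)-\Ar_{ij}(y)=\int D_iy_j'-\int D_jy_i'+\int D_iD_j' .
\end{equation}
In particular, if both curves have bounded speed, then
\begin{equation}\label{areabd}
|\Ar(x)-\Ar(y)|\leq C\int|x-y| .
\end{equation}

Suppose each vertex $v$ of a graph has a position $\bar v\in\R^k$. The \emph{trace} of a path $\gamma$ is the polygon through the positions of its vertices, and $\Ar(\gamma)$ is the area of the trace. The length of $\gamma$ always means the sum of its edge lengths. The Euclidean length of a curve is denoted by $\Len$.

\begin{theorem}\label{basethm}
For each $k\geq1$ there are a uniform graph $\Gamma$, with vertex positions in $\R^k$, and a constant $C_0$, such that the following hold.
\begin{itemize}
\item[(E0)] Every point of $\R^k$ is within $\sqrt k$ of a vertex. Adjacent vertices satisfy $|\bar u-\bar v|\leq C$. Any vertices with $|\bar u-\bar v|\leq 2\sqrt k+3$, equal or not, are adjacent.
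\item[(E1)] For each path $\gamma$ of length $w$ there are a number $E\geq0$ and a Lipschitz curve $y$, with the same endpoints as the trace, such that
\[
\Len(y)\leq w+C_0-E,\qquad |\Ar(\gamma)-\Ar(y)|\leq Cw(1+\sqrt E).
\]
\item[(E2)] For each $\kappa\geq 0$ there is a constant $C_\kappa$ with the following property. Let $y$ be a unit speed curve of length $\ell$ from $\bar u$ to $\bar v$, whose velocity is $(\kappa/\ell)$-Lipschitz if $\ell>0$. Then some path $\gamma$ from $u$ to $v$, with $n\geq1$ edges, has length at most $\ell+C_\kappa$ and satisfies $|\Ar(\gamma)-\Ar(y)|\leq C_\kappa n$.
\end{itemize}
\end{theorem}

The number $E$ measures the length wasted by $\gamma$. Thus (E1) says that a path can gain extra area only by wasting length. If areas are ignored, (E1) and (E2) give
\begin{equation}\label{euclid}
|\bar u-\bar v|-C_0\leq d_\Gamma(u,v)\leq|\bar u-\bar v|+C.
\end{equation}

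\subsection{Remarks}\mbox{}

\vskip .1cm
\textbf{1.} \emph{What is used where.} The proof of Theorem \ref{symthm} needs only (E0) and \eqref{euclid}, and introduces no new edge lengths. Areas matter only for Theorem \ref{nilthm}.

\vskip .1cm
\textbf{2.} \emph{Constants.} The constants depend on the space. A compact factor is simply discarded, at the cost of its diameter.

\vskip .1cm
\textbf{3.} \emph{Limits of the method.} The Euclidean norm enters through its expression as a sum of squares and through its uniform convexity, so we make no claim about Finsler metrics. The restriction to step two comes from Proposition \ref{vertical}, and groups of higher step are not treated. Nor do we characterize approximable manifolds in general.

\section{Proof of Theorem \ref{basethm}}\label{baseproof}

Put $\sigma=\frac34\sqrt k$. For $v\in\R^k$,
\begin{equation}\label{amgm}
|v|\leq\frac\sigma2+\sum_{j=1}^k\frac{v_j^2}{2\sigma},
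\end{equation}
with equality when $|v|=\sigma$. The right side separates the coordinates. We therefore let the $k$ coordinates move independently, in step with a common clock, and charge each of them an approximation of its energy
\[
\En(y_j)=\frac1{2\sigma}\int (y_j')^2 .
\]
The charges depend on position only, so the graph does not have to record the time. We compare charges with lengths in both directions, and then assemble the graph.

\subsection{Preliminaries}

Call $[i,i+1]$ the \emph{cell} $i$. A \emph{block} is a set of cells $\{aQ,\dots,aQ+Q-1\}$, where $a\in\Z$ and $Q\in\{1,2,4,\dots\}$. Proposition \ref{labels} provides \emph{labels} $\beta_i\in[0,1]$ with the following properties on every block $B$ of size $Q$.
\begin{itemize}
\item[(L1)] For $s\in[0,1]$, the numbers of $i\in B$ with $\beta_i<s$, and with $\beta_i\leq s$, are both within $2$ of $sQ$. Hence at most $2hQ+4$ labels lie within $h$ of $s$.
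\item[(L2)] If $i^*$ is the mirror image of $i$ in $B$, then $|\beta_i-\beta_{i^*}|\leq2/Q$.
\item[(L3)] For $g\in C^2[0,1]$ and $0\leq m\leq Q$, the sum of $g$ over the $m$ smallest labels of $B$ equals $Q\int_0^{m/Q}g+O_g(1/Q)$.
\end{itemize}

\medskip
\emph{Schedules.} A \emph{scalar schedule} of integer duration $\tau\geq1$ is a function $x:[0,\tau]\to\R$ which takes values in $\frac12\Z$ at integer times and is affine in between. In one unit of time it advances by $1$ or $\frac12$ from an integer, and by $\frac12$ from a non-integer. A cell is thus crossed either in one unit of time or in two. We call it \emph{fast} or \emph{slow} accordingly.

Let $f(s)=1/(2\sigma(1+s))$. On leaving the integer $i$, the schedule is charged $f(0)$ if the cell $i$ is fast, and $f(0)+f'(\beta_i)$ if it is slow. Both charges lie in $[0,f(0)]$. Let $P(x)$ be the sum of the charges.

A \emph{schedule} is a $k$-tuple $x=(x_1,\dots,x_k)$ of scalar schedules of the same duration $\tau$. Its \emph{cost} is
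\[
w(x)=\frac{\sigma\tau}2+\sum_{j=1}^kP(x_j).
\]

If a block of size $Q$ is crossed with $m$ slow cells, the crossing takes time $Q+m$. Motion at constant speed over the same distance and time has energy $Qf(m/Q)$. Call the crossing \emph{sorted} if there is a threshold $s\in[0,1]$ such that slow cells have labels at most $s$ and fast cells have labels at least $s$.

\begin{lemma}\label{blocklemma}
On a block of size $Q$, a sorted crossing with $m$ slow cells is charged $Qf(m/Q)+O(1/Q)$. Any other crossing with $m$ slow cells is charged some amount $e\geq0$ more, and differs from the sorted one in at most $C(1+\sqrt{Qe})$ cells.
\end{lemma}

\begin{proof}
The first claim is (L3) with $g=f'$. Suppose that the two crossings differ in $M$ cells. Half of these have become slow and have labels at least $s$. The other half have become fast and have labels at most $s$. Since $f''>0$ on $[0,1]$, summing over these cells gives
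\[
e=\sum|f'(\beta_i)-f'(s)|\geq(\min f'')\sum|\beta_i-s| .
\]
If $M\geq16$, then by (L1) at least $M/2$ of these labels are farther than $M/(8Q)$ from $s$. Hence $M^2\leq CQe$.
\end{proof}

\emph{Skeletons.} Given $\tau$, let $Q_\tau$ be the power of two with $\sqrt\tau\leq Q_\tau<2\sqrt\tau$. For each coordinate of a schedule, choose an interval of completely crossed cells which accounts for all but at most four units of time. For example, one may take all the completely crossed cells. Partition this interval into maximal blocks of size at most $Q_\tau$, called the \emph{main blocks}.

In each coordinate there are at most $\tau/Q_\tau$ main blocks of size $Q_\tau$, and at most two of each smaller size. Therefore
\begin{equation}\label{mainblocks}
\sum_B 1\leq C\sqrt\tau,\qquad\sum_B\frac1{|B|}\leq C,\qquad\sum_B|B|^3\leq C\tau^2,
\end{equation}
where the sums run over the main blocks of all coordinates.

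The \emph{skeleton} $\hat x$ is obtained by making each $x_j$ affine on the time interval of each of its main blocks, keeping the values at the ends. It has the same endpoints as $x$, and its coordinates have speeds in $[\frac12,1]$.

A sorted schedule may stray from its skeleton by a distance of order $\log\tau$. The next lemma shows that this logarithm does not appear in the area.

\begin{lemma}\label{arealemma}
If every main block of $x$ is crossed in a sorted way, then $|\Ar(x)-\Ar(\hat x)|\leq C\tau$.
\end{lemma}

\begin{proof}
We apply \eqref{areaid} with $y=\hat x$ and $D=x-\hat x$. By a \emph{subblock} we mean a block contained in a main block. We identify it with the time interval in which it is crossed.

\vskip .1cm
\noindent\emph{Step 1.} Let $x_j^{(m)}$ be obtained by making $x_j$ affine on every subblock of size $2^m$ and on every smaller main block. Then $x^{(0)}_j=x_j$, and
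\[
D_j=\sum_{m=1}^{\log_2Q_\tau}D_j^{(m)},\qquad D_j^{(m)}=x_j^{(m-1)}-x_j^{(m)} .
\]
The function $D_j^{(m)}$ is a tent on each subblock $J$ of size $2^m$, and vanishes elsewhere. If the halves of $J$ take times $t_1$ and $t_2$, the tent has height $|J||t_1-t_2|/(2(t_1+t_2))$. The halves are sorted with the same threshold, so $|t_1-t_2|\leq4$ by (L1). It follows that
\begin{equation}\label{tents}
|D_j^{(m)}|\leq2,\qquad\int|(D_j^{(m)})'|\leq4\tau2^{-m}.
\end{equation}
Integrating by parts if necessary, we obtain
\[
\Big|\int D_i^{(m)}(D_j^{(m')})'\Big|\leq8\tau2^{-\max(m,m')} .
\]
Summation over $m$ and $m'$ bounds the last term of \eqref{areaid} by $C\tau$.

\vskip .1cm
\noindent\emph{Step 2.} For a subblock $J$ of the coordinate $j$, let $D_J$ be $x_j$ minus its affine interpolation on $J$. Let $\xi_J$ be the spatial midpoint of $J$, let $t(\xi)$ be the inverse function of $x_j$, and let $t_{\rm aff}$ be its affine interpolation. Then
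\[
\int_JD_J\,dt=-\int(t-t_{\rm aff})\,d\xi=\int(\xi-\xi_J)\,t'(\xi)\,d\xi=\sum_{i\in J\ \rm slow}\big(i+\tfrac12-\xi_J\big).
\]
The terms of two slow cells which are mirror images cancel. If $i$ is slow and $i^*$ is fast, then (L2) places $\beta_i$ within $2/|J|$ of the threshold. By (L1) there are at most $8$ such cells. Hence $|\int_JD_J|\leq4|J|$.

\vskip .1cm
\noindent\emph{Step 3.} If $J$ lies in the main block $B$, then on $J$ the difference $D_j-D_J$ is a sum of $\log_2(|B|/|J|)$ of the functions $D_j^{(m)}$. By \eqref{tents} and Step 2,
\[
\Big|\int_JD_j\Big|\leq4|J|\big(1+\log_2(|B|/|J|)\big).
\]
An initial part of $B$ is a disjoint union of subblocks of distinct sizes and part of one cell. On the latter, $|D_j|\leq2\log_2|B|$. Summing over the sizes, we find that the integral of $D_j$ over any initial part of $B$ is $O(|B|)$. The same then holds over any subinterval of $B$.

Now cut $[0,\tau]$ at all the break points of $\hat x$. By \eqref{mainblocks} this gives at most $C\sqrt\tau$ intervals. On each of them $\hat x'$ is constant and $|\int D|\leq CQ_\tau$. So the first two terms of \eqref{areaid} are also $O(\tau)$.
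\end{proof}

\subsection{Lower Inequality}

\begin{lemma}\label{lower}
There is a constant $C_0>0$ such that, for every schedule $x$ of duration $\tau$, some $E\geq0$ satisfies
\[
\Len(\hat x)\leq w(x)+C_0-E,\qquad|\Ar(x)-\Ar(\hat x)|\leq C\tau(1+\sqrt E).
\]
\end{lemma}

\begin{proof}
Sort the crossing of each main block $B$, keeping the number of slow cells. This gives a schedule $\tilde x$ with the same skeleton. Let $e_B$ be the charge saved on $B$, and let $E=\sum_Be_B$. Lemma \ref{blocklemma} and \eqref{mainblocks} give
\[
\sum_j\En(\hat x_j)\leq\sum_jP(x_j)-E+C .
\]
Together with \eqref{amgm}, this proves the first inequality.

Suppose that $B$ belongs to the coordinate $j$ and that $M_B$ of its cells were changed. The times at which $x_j$ and $\tilde x_j$ reach a given point of $B$ differ by at most $M_B$. Since speeds are at most $1$, we have $|x_j-\tilde x_j|\leq M_B$ on $B$. By Lemma \ref{blocklemma}, the Cauchy--Schwarz inequality and \eqref{mainblocks},
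\[
\int|x-\tilde x|\leq\sum_B2|B|M_B\leq C\tau+C\sum_B|B|^{3/2}\sqrt{e_B}\leq C\tau(1+\sqrt E).
\]
The second inequality follows from \eqref{areabd} and Lemma \ref{arealemma}.
\end{proof}

\subsection{Upper Inequality}

\begin{lemma}\label{upper}
Let $\tau\geq2$ be an integer. Suppose that $y:[0,\tau]\to\R^k$ has $|y'|=\sigma$, that $y'\in[\frac12,1]^k$, and that $y'$ is $(\kappa/\tau)$-Lipschitz. Then there is a schedule $x$ of duration $\tau$, with endpoints within $C_\kappa$ of those of $y$, such that $w(x)\leq\Len(y)+C_\kappa$. Moreover, the closed curve formed by $x$, the reverse of $y$, and the two segments joining their endpoints has area at most $C_\kappa\tau$ in norm.
\end{lemma}

\begin{proof}
Fix $j$. Partition the cells between $\lceil y_j(0)\rceil$ and $\lfloor y_j(\tau)\rfloor$ into maximal blocks $B_l$ of size at most $Q_\tau$, where $B_l$ extends from $a_l$ to $a_{l+1}$. Put $T_l=y_j^{-1}(a_l)$ and $t_l=\lfloor T_l\rfloor$.

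The difference $T_{l+1}-T_l$ lies between the integers $|B_l|$ and $2|B_l|$, and hence so does $t_{l+1}-t_l$. Let $x_j$ cross $B_l$ in a sorted way during $[t_l,t_{l+1}]$. At most three units of time remain at the two ends, and there we let $x_j$ move with speed $1$. We take the $B_l$ as main blocks.

Put $\theta_l=t_l-T_l\in(-1,0]$ and $v_l=|B_l|/(T_{l+1}-T_l)$. By Taylor's formula,
\[
\frac{|B_l|^2}{t_{l+1}-t_l}\leq\frac{|B_l|^2}{T_{l+1}-T_l}-v_l^2(\theta_{l+1}-\theta_l)+\frac C{|B_l|}.
\]
We sum over $l$. By Jensen's inequality, the first terms on the right add up to at most $\int(y_j')^2$. The $v_l$ are values of $y_j'$ at increasing times, so $\sum|v_{l+1}^2-v_l^2|\leq2\kappa$. Summation by parts then bounds the sum of the second terms by $C_\kappa$. The third terms have bounded sum by \eqref{mainblocks}. Using Lemma \ref{blocklemma}, we conclude that
\[
P(x_j)\leq\En(\hat x_j)+C\leq\En(y_j)+C_\kappa .
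\]
Since equality holds in \eqref{amgm} along $y$, this gives $w(x)\leq\Len(y)+C_\kappa$.

At the times $t_l$ we have $|\hat x_j-y_j|\leq1$. Between two such times, $y_j$ is within $(\kappa/\tau)(2Q_\tau)^2\leq16\kappa$ of its chord. Hence $|\hat x-y|\leq C_\kappa$ on $[0,\tau]$. Extend $\hat x$ by the two joining segments, each traversed in unit time, while $y$ stays at rest. The area bound then follows from \eqref{areabd} and Lemma \ref{arealemma}.
\end{proof}

\subsection{Proof of Theorem \ref{basethm}}

Fix an integer $T\geq\max(2,4C_0)$. A \emph{sheet} is the graph on $(\frac12\Z)^k$ in which $a$ is joined to $b$ whenever a schedule of duration $T$ leads from $a$ to $b$. The length of the edge is the least cost of such a schedule, and lies in $[\sigma T/2,CT]$. Since $b-a\in[T/2,T]^k$, each edge has a well defined forward orientation.

Choose finitely many orthogonal maps $O$ such that the open sets
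\[
U_O=\{\theta:\ |\theta|=1,\ \sigma O^{-1}\theta\in(\tfrac12,1)^k\}
\]
cover the unit sphere. This is possible since each $U_O$ contains $O(1,\dots,1)/\sqrt k$. Take one sheet for each $O$, placed in $\R^k$ by $O$.

Let $\Gamma$ be the disjoint union of these sheets, together with a \emph{link} of length $2\sqrt k+3+C_0$ between any two vertices, equal or not, whose positions are within $2\sqrt k+3$. Then $\Gamma$ is uniform and (E0) holds.

\medskip
\emph{Proof of (E1).} Mark the links in $\gamma$. Among the other edges, mark a maximal family of disjoint pairs, each consisting of two consecutive edges of which one is traversed forward and the other backward. Let $m$ be the total number of marked links and pairs.

Replace each marked item by the segment joining its endpoints. For a link, the segment is shorter than the edge by at least $C_0$. A marked pair has length at least $\sigma T$, while its endpoints are at most $\sqrt kT/2$ apart. The saving is again at least $T/4\geq C_0$. Each replacement changes the area by $O(1)$.

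The unmarked edges form at most $m+1$ runs. By maximality, each run lies in one sheet and has constant orientation. After reversal if necessary, it therefore comes from a schedule whose cost is the length $w_r$ of the run, and whose duration is at most $2w_r/\sigma$. The areas of the schedule and of the trace differ by $O(1)$ per edge. Replace the run by the skeleton of this schedule. By Lemma \ref{lower}, the skeleton has length at most $w_r+C_0-E_r$, and the area changes by at most $Cw_r(1+\sqrt{E_r})$.

Let $y$ be the resulting curve and let $E=\sum_rE_r$. Then
\[
\Len(y)\leq w-mC_0+(m+1)C_0-E .
\]
The changes in area add up to at most $Cw(1+\sqrt E)$.

\medskip
\emph{Proof of (E2).} If $\ell=0$, use a link. Otherwise, by the Lebesgue number lemma, we can cut $y$ into at most $C_\kappa$ arcs, each with velocity in a single $U_O$. Parametrize each arc with speed $\sigma$, and drop a final piece of length less than $\sigma T$ so that its duration is a multiple of $T$.

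If anything remains of the arc, Lemma \ref{upper} applies to it in the coordinates of the sheet, with $\sigma\kappa$ in place of $\kappa$. Cut the resulting schedule at the multiples of $T$. This gives a path in the sheet whose length is at most the cost of the schedule.

Join $u$, these paths and $v$, in order, by links. At most $C_\kappa$ links are needed, and we use at least one. The path $\gamma$ so obtained has length at most $\ell+C_\kappa$. The difference $\Ar(\gamma)-\Ar(y)$ is the sum of the areas of the closed curves from Lemma \ref{upper}, of at most $C_\kappa$ closed curves of length at most $C_\kappa$, and of a bounded term for each edge. Since $n\geq1$ and $n\geq\ell/(\sigma T)-C_\kappa$, the total is at most $C_\kappa n$. \qed

\section{Proof of Theorems \ref{symthm} and \ref{nilthm}}\label{liftproof}

\subsection{Proof of Theorem \ref{symthm}}

A simply connected symmetric space is a product of a compact space, a Euclidean space and a space $X$ of noncompact type. Dropping the compact factor changes distances by a bounded amount. We may therefore assume that $M=\R^a\times X$ and that $M$ is not a point.

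We first recall the structure theory that we need and define the graph. The theorem then follows from Lemmas \ref{symlower} and \ref{symupper}.

\subsubsection{The lifted graph}

Let $G$ be the product of $\R^a$ and the identity component of the isometry group of $X$. Let $K$ be the stabilizer of a point $o$, and let $G=NAK$ be an Iwasawa decomposition, with $A=\exp\fa$ and $\fa=\R^a\oplus\fa_X$. We identify $\fa$ and its dual with $\R^k$ in such a way that $H\mapsto\exp(H)o$ is an isometric embedding. Let $W$ be the Weyl group, with representatives chosen in $K$.

For the following facts see \cite{Helgason} and \cite{Knapp}, and for (S3) see \cite{Tits} and \cite[Chapter 6]{BQ}.
\begin{itemize}
\item[(S1)] The map $s\mapsto so$ is a diffeomorphism from $NA$ to $M$. The homomorphism $\pi:NA\to\fa$ with kernel $N$ and $\pi(\exp H)=H$ satisfies $|\pi(s)-\pi(s')|\leq d(so,s'o)$.
\item[(S2)] Each $g\in G$ lies in $K\exp(\mu(g))K$ for a unique $\mu(g)\in\fa$ whose $\fa_X$-component is in the closed positive chamber. We have $d(o,go)=|\mu(g)|$. Every geodesic has the form $t\mapsto g\exp(tH)o$ with $H\in\fa$.
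\item[(S3)] For each simple restricted root $\alpha$ there is a representation $\rho_\alpha$ of $G$ on a Euclidean space, trivial on $\R^a$, in which $A$ is diagonalizable with orthogonal weight spaces. Its highest weight $\chi_\alpha$ satisfies $\log\|\rho_\alpha(g)\|=\langle\chi_\alpha,\mu(g)\rangle$, and all its weights lie in the convex hull of $W\chi_\alpha$. The $\chi_\alpha$ form a basis of $\fa_X$ and generate the closed positive chamber.
\item[(S4)] Let $P=Z_K(A)AN$, and let $\mathfrak n^-$ be the sum of the negative root spaces. Then $G/P$ is compact, and $(Y,p)\mapsto\exp(Y)p$ is a diffeomorphism of $\mathfrak n^-\times P$ onto an open subset of $G$. The left translates of this subset by $W$ cover $G$.
\end{itemize}

Let $\Gamma$ be the graph of Theorem \ref{basethm} in $\fa$. Choose $\Lambda\subset N$ maximal subject to the points $uo$, $u\in\Lambda$, being $1$-separated. The vertices of the lifted graph $\widetilde\Gamma$ are the pairs $(v,u)$, where $v$ is a vertex of $\Gamma$ and $u\in\Lambda$. Put
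\[
\iota(v,u)=\exp(\bar v)uo .
\]
Let $r$ be $2$ plus the larger of $2\sqrt k+3$ and the supremum of $|\bar v-\bar v'|$ over the edges of $\Gamma$. For each edge $vv'$ of $\Gamma$, join $(v,u)$ to $(v',u')$ by an edge of the same length whenever their images under $\iota$ are within $r$.

The degrees are bounded, because a ball of radius $r$ contains boundedly many $1$-separated points. If $\pi(s)=\bar v$, then $so$ is within $1$ of a vertex over $v$. By (E0), the image of $\iota$ is therefore $(\sqrt k+1)$-dense. By (E0) and (S1), any two vertices whose images are within $2\sqrt k+3$ are adjacent. Following a geodesic in steps of length at most one, we get the rough bound
\begin{equation}\label{rough}
d_{\widetilde\Gamma}(\xi,\xi')\leq C\big(1+d(\iota\xi,\iota\xi')\big).
\end{equation}

\subsubsection{Absence of shortcuts}

\begin{lemma}\label{symlower}
The endpoints of a path of length $w$ in $\widetilde\Gamma$ are at distance at most $w+C$ in $M$.
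\end{lemma}

\begin{proof}
Let the path have vertices $(v_i,u_i)$, $0\leq i\leq n$, and edge lengths $w_i$. Put $s_i=\exp(\bar v_i)u_i$ and $\Delta_i=\bar v_i-\bar v_{i-1}$. By (S1),
\[
g:=s_0^{-1}s_n=\eta_1\exp(\Delta_1)\cdots\eta_n\exp(\Delta_n),
\]
where the $\eta_i$ lie in a fixed compact subset of $N$. We must bound $|\mu(g)|$, and may assume that it is positive. Write
\[
\frac{\mu(g)}{|\mu(g)|}=\lambda_0+\sum_\alpha c_\alpha\chi_\alpha,\qquad\lambda_0\in\R^a,\quad0\leq c_\alpha\leq C .
\]
We omit the roots with $c_\alpha=0$ from now on. By (S3),
\begin{equation}\label{mug}
|\mu(g)|=\sum_i\langle\lambda_0,\Delta_i\rangle+\sum_\alpha c_\alpha\log\|\rho_\alpha(g)\| .
\end{equation}

\vskip .1cm
\noindent\emph{Step 1.} Let $q\geq1$ bound the number of weights of every $\rho_\alpha$. Order the weights of $\rho_\alpha$ by their values on a generic vector of the positive chamber. An \emph{$\alpha$-chain} is a nonincreasing sequence $\nu=(\nu_1,\dots,\nu_n)$ of these weights. Its value is $\val(\nu)=\sum_i\langle\nu_i,\Delta_i\rangle$.

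With respect to the weight spaces, $\rho_\alpha(\eta_i)$ is block triangular, with identity diagonal blocks and bounded other blocks. Expand each $\rho_\alpha(\exp\Delta_i)$ over the weight spaces. Only chains contribute to the product, and a chain changes weight fewer than $q$ times. Hence
\begin{equation}\label{expand}
\|\rho_\alpha(g)\|\leq C\sum_{\alpha\text{-chains }\nu}e^{\val(\nu)} .
\end{equation}
Choose an $\alpha$-chain $\nu^\alpha$ of largest value for each $\alpha$, and put
\[
p_i=\lambda_0+\sum_\alpha c_\alpha\nu_i^\alpha,\qquad\Phi=\sum_i\langle p_i,\Delta_i\rangle .
\]

\vskip .1cm
\noindent\emph{Step 2.} For $\chi,\chi'$ in the closed positive chamber and $\omega\in W$, one has $\langle\omega\chi,\chi'\rangle\leq\langle\chi,\chi'\rangle$. By (S3), it follows that any choice of weights $\nu_\alpha$ of the $\rho_\alpha$ satisfies
\begin{equation}\label{unitball}
\Big|\lambda_0+\sum_\alpha c_\alpha\nu_\alpha\Big|\leq\Big|\lambda_0+\sum_\alpha c_\alpha\chi_\alpha\Big|=1 .
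\end{equation}

Put $J=(k+1)q$. Consider a sequence $(\tilde p_i)$ in the unit ball which is constant on each of at most $J$ intervals covering $\{1,\dots,n\}$. Applying \eqref{euclid} on each interval gives
\begin{equation}\label{stepfn}
\sum_i\langle\tilde p_i,\Delta_i\rangle\leq\sum_i|\tilde p_i|w_i+JC_0 .
\end{equation}
This applies to $(p_i)$, and so
\[
S:=w+JC_0-\Phi\geq0 .
\]

\vskip .1cm
\noindent\emph{Step 3.} We show that many chains can be nearly optimal only if $S$ is large. Fix $\alpha$. Let $\nu$ be an $\alpha$-chain which differs from $\nu^\alpha$ in exactly $m$ places, and put $D=\val(\nu^\alpha)-\val(\nu)\geq0$. Define $p_i'$ like $p_i$, with $\nu$ in place of $\nu^\alpha$, and let $\tilde p_i=(p_i+p_i')/2$.

Both $p_i$ and $p_i'$ lie in the unit ball by \eqref{unitball}. At the $m$ places where they differ, $|p_i-p_i'|\geq c_\alpha/C$, so the parallelogram law gives $|\tilde p_i|\leq1-c_\alpha^2/C$. The $w_i$ are bounded below. Hence \eqref{stepfn} yields a constant $b>0$ such that
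\[
\Phi-\tfrac12c_\alpha D\leq w+JC_0-bc_\alpha^2m .
\]
Consequently $D\geq bc_\alpha m$ whenever $m\geq2S/(bc_\alpha^2)$.

A chain is determined by the number of times it uses each weight. So at most $(2m+1)^q$ chains differ from $\nu^\alpha$ in at most $m$ places. Therefore
\[
\sum_\nu e^{\val(\nu)-\val(\nu^\alpha)}\leq\Big(\frac{4S}{bc_\alpha^2}+1\Big)^q+\sum_{m\geq0}(2m+1)^qe^{-bc_\alpha m}\leq C\,\frac{(1+S)^q}{c_\alpha^{2q}} .
\]
We insert this in \eqref{expand} and \eqref{mug}. Since $c_\alpha\log c_\alpha$ is bounded,
\[
|\mu(g)|\leq\Phi+C+C\log(1+S)=w+JC_0+C+C\log(1+S)-S .
\]
The last two terms have a sum which is bounded above, and the lemma follows.
\end{proof}

\subsubsection{Following a geodesic}

\begin{lemma}\label{symupper}
For all vertices $\xi,\xi'$ of $\widetilde\Gamma$, we have $d_{\widetilde\Gamma}(\xi,\xi')\leq d(\iota\xi,\iota\xi')+C$.
\end{lemma}

\begin{proof}
Let $c(t)=g\exp(tH)o$, with $0\leq t\leq\ell$ and $|H|=1$, be the geodesic from $\iota\xi$ to $\iota\xi'$.

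\vskip .1cm
\noindent\emph{Step 1.} We cut $c$ into at most $|W|$ pieces, each of which stays near a flat $sAo$ with $s\in NA$.

Give $\mathfrak n^-$ a Euclidean norm for which the root spaces are orthogonal. By (S4) and compactness there is an $R$ such that every element of $G$ can be written as $\omega\exp(Y)p$, with $\omega\in W$, $|Y|\leq R$ and $p\in P$. Let $I_\omega$ be the set of $t\in[0,\ell]$ for which $\exp(-tH)g^{-1}$ can be so written with the given $\omega$. These sets cover $[0,\ell]$.

Suppose that $I_\omega$ is not empty. The set $\omega\exp(\mathfrak n^-)P$ is invariant under left multiplication by $A$, so $g^{-1}=\omega\exp(Y)p$ for some $Y$ and $p$. With $H'=\Ad(\omega^{-1})H$ and $Y_t=\Ad(\exp(-tH'))Y$, we have
\[
\exp(-tH)g^{-1}=\omega\exp(Y_t)\exp(-tH')p .
\]
By the uniqueness in (S4), $I_\omega=\{t\in[0,\ell]:|Y_t|\leq R\}$. The function $|Y_t|^2$ is a nonnegative combination of exponentials, hence convex. So $I_\omega$ is a closed interval.

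Write $p^{-1}=sz$ with $s\in NA$ and $z\in Z_K(A)$. For $t\in I_\omega$, the point
\[
c(t)=p^{-1}\exp(tH')\exp(-Y_t)o
\]
is within $C$ of $p^{-1}\exp(tH')o=s\exp(tH')o$. Finally, $[0,\ell]$ can be cut into at most $|W|$ intervals, each contained in some $I_\omega$.

\vskip .1cm
\noindent\emph{Step 2.} Let $[t,t']$ be one of these intervals. By \eqref{euclid}, there is a path in $\Gamma$ of length at most $t'-t+C$ whose ends are within $\sqrt k$ of $\pi(s)+tH'$ and $\pi(s)+t'H'$.

Over each vertex $v$ of this path, choose a vertex of $\widetilde\Gamma$ within $1$ of $s\exp(\bar v-\pi(s))o$. By the choice of $r$, consecutive choices are adjacent. This gives a path in $\widetilde\Gamma$ of the same length, whose ends are within $C$ of $c(t)$ and $c(t')$.

There remain at most $|W|+1$ gaps of bounded size. By \eqref{rough}, they can be closed at bounded cost.
\end{proof}

\subsection{Proof of Theorem \ref{nilthm}}\label{nilproof}

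Let $\fg$ be the Lie algebra, which we assume is not zero. Let $\fz=[\fg,\fg]$, and let $\mathfrak h\subset\fg$ be the generating subspace which carries the inner product. Let $V$ be the orthogonal complement of $\mathfrak h\cap\fz$ in $\mathfrak h$. Then $\fg=V\oplus\fz$ and $[V,V]=\fz$.

Identify $V$ with $\R^k$ by an orthonormal basis $e_1,\dots,e_k$, and give $\fz$ a Euclidean norm extending that of $\mathfrak h\cap\fz$. In exponential coordinates, the group law is
\[
(x,z)(x',z')=(x+x',\,z+z'+\tfrac12[x,x']).
\]
A curve $y$ in $V$ has a horizontal lift, along which $z$ increases by
\[
Z(y)=\frac12\int[y,y']=\sum_{i<j}\Ar_{ij}(y)[e_i,e_j].
\]

Let $d$ be the given metric, and let $d_\infty$ be the sub-Riemannian metric defined by $V$. By Proposition \ref{vertical}, the difference $d_\infty-d$ is bounded, so it suffices to approximate $d_\infty$. The same proposition gives constants $L$ and $\kappa$ with two further properties. First,
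\begin{equation}\label{vertlip}
d_\infty\big(g,(x,z+\zeta)\big)^2\leq d_\infty\big(g,(x,z)\big)^2+L|\zeta| .
\end{equation}
Second, the projection to $V$ of a unit speed shortest curve of length $\ell>0$ has $(\kappa/\ell)$-Lipschitz velocity.

\medskip
\emph{The lifted graph.} Let $\Gamma$ be the graph of Theorem \ref{basethm} in $V$. Choose $r_0$ such that the paths in (E2), for this $\kappa$, satisfy $|Z(\gamma)-Z(y)|\leq r_0n$. Let $\Lambda$ be a $1$-dense lattice in $\fz$.

The vertices of $\widetilde\Gamma$ are the pairs $(v,z)$, where $v$ is a vertex of $\Gamma$ and $z\in\Lambda$. Put $\iota(v,z)=(\bar v,z)$. For each edge $vv'$ of $\Gamma$, join $(v,z)$ to $(v',z')$ by an edge of the same length whenever
\begin{equation}\label{niledge}
\big|z'-z-\tfrac12[\bar v,\bar v']\big|\leq r_0+2 .
\end{equation}
This condition is symmetric, and the degrees are bounded. Note that $\frac12[\bar v,\bar v']$ is the value of $Z$ on the segment from $\bar v$ to $\bar v'$. From any point of the group, a horizontal segment of length at most $\sqrt k$ and a central displacement of norm at most $1$ lead to a vertex. So the image of $\iota$ is $C$-dense.

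\medskip
\emph{Upper bound.} Let $(u,z)$ and $(v,z')$ be vertices whose images are at distance $\ell$. Let $y$ be the projection of a shortest curve between them, so that $Z(y)=z'-z$. Take the path $\gamma=(v_0,\dots,v_n)$ given by (E2), and put $\zeta=Z(y)-Z(\gamma)$. Let $z_i$ be a point of $\Lambda$ nearest to
\[
z+\sum_{l=1}^i\tfrac12[\bar v_{l-1},\bar v_l]+\frac in\,\zeta .
\]
Then $z_0=z$ and $z_n=z'$. Since $|\zeta|\leq r_0n$, consecutive pairs $(v_i,z_i)$ satisfy \eqref{niledge}. They form a path of length at most $\ell+C$.

\medskip
\emph{Lower bound.} Consider a path of length $w$ in $\widetilde\Gamma$, whose ends have images $g=(\bar u,z)$ and $g'=(\bar v,z')$. Let $\gamma$ be its projection to $\Gamma$. It has at most $Cw$ edges, so \eqref{niledge} gives $|z'-z-Z(\gamma)|\leq Cw$.

Take $y$ and $E$ from (E1). The horizontal lift of $y$ from $g$ ends at a point which differs from $g'$ by a central element of norm at most $Cw(1+\sqrt E)$. Put $w_0=w+C_0$. Then $0\leq\Len(y)\leq w_0-E$, and hence $\Len(y)^2\leq w_0^2-w_0E$. By \eqref{vertlip},
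\[
d_\infty(g,g')^2\leq w_0^2+w_0\big(C+C\sqrt E-E\big)\leq w_0^2+C'w_0,
\]
where $C'$ does not depend on $E$. Thus $d_\infty(g,g')\leq w+C_0+C'/2$. \qed

\section{Appendix}\label{appendix}

\subsection{The labels}

\begin{prop}\label{labels}
There are numbers $\beta_i\in[0,1]$, $i\in\Z$, which satisfy (L1)--(L3) on every block.
\end{prop}

\begin{proof}
Let $b_0,b_1,\dots$ be the $2$-adic digits of $i$. They are eventually constant. Put
\[
r_i=\sum_{l\geq0}|b_l-b_{l+1}|\,2^{-l-1}\in[0,1),\qquad\beta_i=2\min(r_i,1-r_i).
\]
The three properties are trivial for blocks of size $1$. Let $B$ have size $Q=2^p\geq2$.

On $B$ the digits $b_l$ with $l\geq p$ are fixed. The first $p$ digits are free, and correspond bijectively to the first $p$ binary digits of $r_i$. So the $r_i$, $i\in B$, are the numbers $(l+\rho)/Q$ with $0\leq l<Q$, for some $\rho\in[0,1)$.

Reflection in $B$ complements $b_0,\dots,b_{p-1}$. This changes only the term $l=p-1$ of $r_i$, by $1/Q$, which proves (L2).

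The labels of $B$ form the pairs
\[
\frac{2(l+\rho)}Q,\quad\frac{2(l+1-\rho)}Q,\qquad0\leq l<Q/2 .
\]
The $l$-th pair lies in $I_l=[2l/Q,(2l+2)/Q]$, which gives (L1). It is symmetric about the midpoint of $I_l$, so the sum of $g$ over the pair is $Q\int_{I_l}g+O_g(Q^{-2})$. Summing over $l$ proves (L3) for even $m$. For odd $m$, the remaining label is within $2/Q$ of every point of $[(m-1)/Q,m/Q]$, and contributes an error $O_g(1/Q)$.
\end{proof}

\subsection{Vertical perturbations}

We use the notation of Subsection \ref{nilproof}. Parts (a) and (b) below are essentially contained in \cite{LNNR}.

\begin{prop}\label{vertical}
There are constants $L$ and $\kappa$ such that the following hold.
\begin{itemize}
\item[(a)] Inequality \eqref{vertlip} holds for all $g$, $x$, $z$ and $\zeta$.
\item[(b)] We have $d^2\leq d_\infty^2\leq d^2+L^2/4$.
\item[(c)] The projection to $V$ of a unit speed $d_\infty$-shortest curve of length $\ell>0$ has $(\kappa/\ell)$-Lipschitz velocity.
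\end{itemize}
\end{prop}

\begin{proof}
By left invariance, we may start all curves at the identity. The square of the $d_\infty$-distance to $(x,z)$ is the minimum of $\int_0^1|y'|^2$ over curves $y$ from $0$ to $x$ with $Z(y)=z$.

(a) Let $y$ be a minimizer, and suppose first that $\zeta=s[e_a,e_b]$ with $s>0$ and $a\neq b$. Consider the complex loops
\[
\varphi(t)=\sum_{l=1}^{2k+1}\varphi_l\,(e^{2\pi ilt}-1).
\]
The conditions $\int\varphi\,y_j'=\int\varphi'y_j'=0$, for $1\leq j\leq k$, are $2k$ complex linear equations. They have a nonzero solution, which we scale so that $\pi\sum_ll|\varphi_l|^2=s$.

Put $\psi=(\operatorname{Re}\varphi)e_a+(\operatorname{Im}\varphi)e_b$. In \eqref{areaid} with $D=\psi$ the first two terms vanish, and $\int\psi_a\psi_b'=s$. Hence $Z(y+\psi)=z+\zeta$. Also
\[
\int|y'+\psi'|^2-\int|y'|^2=4\pi^2\sum_ll^2|\varphi_l|^2\leq4\pi(2k+1)s .
\]
A general $\zeta$ is a sum of terms $s[e_a,e_b]$ whose coefficients are positive and add up to at most $C|\zeta|$. Applying the estimate to one term after another proves (a).

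(b) Since $V\subset\mathfrak h$, we have $d\leq d_\infty$. A $d$-shortest curve of constant speed on $[0,1]$ has left-translated velocity $y'+\eta$, with $y'\in V$ and $\eta\in\mathfrak h\cap\fz$. It ends at $(y(1),Z(y)+\int\eta)$. By (a),
\[
d_\infty^2\leq\|y'\|_2^2+L\|\eta\|_2\leq\|y'\|_2^2+\|\eta\|_2^2+L^2/4=d^2+L^2/4 .
\]

(c) Parametrize the projection $y$ on $[0,1]$, with speed $\ell$. Let $\psi$ be smooth and vanish at $0$ and $1$. By (a), for every real $\varepsilon$,
\[
\int|y'|^2\leq\int|y'+\varepsilon\psi'|^2+L\,|Z(y+\varepsilon\psi)-Z(y)| .
\]
Let $\varepsilon\to0$ from both sides and use \eqref{areaid}. This gives
\[
\Big|\int\langle y',\psi'\rangle\Big|\leq\kappa\ell\int|\psi|,
\]
with $\kappa$ depending only on the group and its metric. Thus $y'$ is $\kappa\ell$-Lipschitz. Returning to unit speed gives (c).
\end{proof}

\end{document}
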